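\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Volume Ratios and Properness of the Boundary Map for Einstein Metrics on 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Anderson's theorem that the map taking a conformally compact Einstein metric on a 4-manifold to its conformal infinity is proper over the non-flat classes of non-negative scalar curvature. The proof rests on one a priori estimate: the asymptotic volume ratio of the Einstein metric is bounded below in terms of the boundary metric, and tends to $1$ uniformly as the base point approaches the boundary.
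\end{abstract}

\maketitle

\section{Introduction.}

The subject of this paper is the compactness of families of conformally compact Einstein metrics whose boundary values converge. Such compactness is the main analytic step in solving the boundary value problem of Fefferman and Graham \cite{FG1} by degree theory.

Let $\bar M$ be a compact, connected, oriented 4-manifold with interior $M$ and boundary $\Sigma=\partial M$. Fix a smooth defining function $\rho_0$ for $\Sigma$, an order $4\le m\le\infty$, and exponents $0<\beta<\alpha<1$. Let $E_{AH}$ be the space of metrics $g$ on $M$ with
\[
Ric_g=-3g
\]
for which $\rho_0^2g$ extends to a $C^{m,\alpha}$ metric on $\bar M$. It carries the $C^{m,\beta}$ topology on $\rho_0^2g$. Let $\mathcal E_{AH}$ be its quotient by the group $\mathcal D_1$ of $C^{m+1,\alpha}$ diffeomorphisms of $\bar M$ fixing $\Sigma$ pointwise. Let $\mathcal C$ be the space of conformal classes of $C^{m,\alpha}$ metrics on $\Sigma$, also in the $C^{m,\beta}$ topology. Restriction of $\rho_0^2g$ to $\Sigma$ defines the boundary map $\Pi:\mathcal E_{AH}\to\mathcal C$.

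Write $\mathcal C^o$ for the set of classes containing a non-flat metric of non-negative scalar curvature, and put $\mathcal E^o_{AH}=\Pi^{-1}(\mathcal C^o)$. We prove the main theorem of Anderson's paper \cite{A}.

\begin{theoremA}
Suppose that $\Sigma$ is connected and that
\begin{equation}\label{top}
H_2(\Sigma,\mathbb F)\to H_2(\bar M,\mathbb F)\quad\text{is onto for every field }\mathbb F.
\end{equation}
Then $\Pi:\mathcal E^o_{AH}\to\mathcal C^o$ is proper.
\end{theoremA}

The hypothesis $\pi_1(M,\partial M)=0$ made in \cite{A} implies that $\Sigma$ is connected. For real-analytic data see Remark \ref{analytic}. The existence theorem on the 4-ball is deduced from Theorem A in \cite{A}, and we do not revisit that deduction.

The difficulty is to control $g$ in a neighborhood of $\Sigma$ of definite size. In \cite{A} this is approached through unique continuation, extension of isometries, Cheeger--Colding theory and an identity for the stress-energy tensor.

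A second approach is due to Chang and Ge \cite{CG2}. It blows up the scalar-flat compactification of $g$, after establishing Escobar--Sobolev inequalities, injectivity radius bounds and $\varepsilon$-regularity for that metric. It ends with a Liouville theorem for Einstein manifolds with conformal infinity $\mathbb R^3$. Loren \cite{Lo} and Mazurowski--Wang--Yao--Zhou \cite{MWYZ} have recently freed this Liouville theorem of auxiliary hypotheses; according to \cite{MWYZ}, so have Chang and Ge. The compactness theorems of \cite{CG2}, \cite{Lo} assume positive scalar curvature and $m\ge6$, with $H_2(M,\mathbb Z)=H^2(M,\mathbb Z)=0$ and $M=B^4$ respectively.

We estimate the Einstein metric itself, before any compactification or limit is taken. Let $t$ be the geodesic defining function of a boundary metric $\gamma$, and let
\[
\theta(p)=\lim_{R\to\infty}\frac{vol\,B_p(R)}{vol\,B_{\mathbb H^4}(R)}\le1
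\]
be the asymptotic volume ratio of $g$ at $p$. Theorem \ref{volume} states that for every $\varepsilon>0$,
\begin{equation}\label{main}
\theta(p)\ \ge\ \min\{1-\varepsilon,\ c\,t(p)^{-3}\},\qquad c=c(\varepsilon,\gamma)>0 .
\end{equation}
So $g$ is almost hyperbolic wherever $t$ is small, and does not collapse wherever $t$ is bounded. This inequality takes the place of the Escobar--Sobolev inequalities, the injectivity radius estimates and the nonlinear Liouville theorem. A blow-up limit at the boundary is now known in advance to be $\mathbb H^4$. The only Liouville theorem still needed is for a harmonic function, and it follows from an explicit barrier.

The new steps are \eqref{main} and its use in Theorem \ref{boundary}. The other ideas are borrowed, as follows.
\begin{itemize}
\item The boundary function of Proposition \ref{sub} is due to Dutta--Javaheri \cite{DJ} and Li--Qing--Shi \cite{LQS}. Our proof of its properties is essentially the one in \cite{MWYZ}. It is combined with the Euclidean Sobolev inequality, on a blow-up limit, in \cite{CG2}, \cite{Lo}, \cite{MWYZ}.
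\item The gain of integrability in Theorem \ref{volume} is Trudinger's device \cite{T}.
\item The compactification we use comes from \cite{FG2}, and was applied to compactness in \cite{CG1}, \cite{CGQ}. Boundary regularity through the Bach equation goes back to \cite{A2}, \cite{H}.
\item Lemma \ref{width} is a version of the arguments of \cite{WY}, \cite{CaG}. The exclusion of bubbles by eta invariants follows \cite{CGQ}.
\end{itemize}
No result of \cite{A}, \cite{CG2}, \cite{Lo} or \cite{MWYZ} is assumed.

\section{Background Results}

Until the end of \S5, $m$ is finite. We take $g\in E_{AH}$ and a representative $\gamma$ of its conformal infinity. We assume that $\gamma$ lies in a fixed set $\mathcal K$ of $C^{m,\alpha}$ metrics with scalar curvature $R_\gamma\ge0$, and that $\mathcal K$ is compact in $C^{m,\beta}$. A constant is \emph{uniform} if it depends on $\mathcal K$ but not on $g$. The letter $P$ denotes a Schouten tensor and $J$ its trace, so that $J_\gamma=R_\gamma/4$.

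Besides comparison geometry and linear elliptic theory \cite{GT}, we use four standard results.

\smallskip
(a) \emph{Sharp Sobolev inequality} \cite{Au}. Let $S=\frac34(2\pi^2)^{2/3}$. For each $\delta>0$ there is $C_\delta$ such that, on $(\Sigma,\gamma)$,
\[
S\|f\|_6^2\le(1+\delta)\|df\|_2^2+C_\delta\|f\|_2^2 .
\]
The inequality persists, with slightly larger constants, for $C^0$-nearby metrics. Hence $C_\delta$ is uniform.

(b) \emph{Bounded geometry.} Say that $g$ has bounded geometry at $p$ if a ball of definite radius about $p$ has harmonic coordinates in which $g$, $g^{-1}$ and all their derivatives obey definite bounds. For a complete Einstein metric this holds if all balls in $B_p(1)$ have at least $1-\varepsilon_1$ times the Euclidean volume, where $\varepsilon_1>0$ is universal \cite[\S3]{A1}. It also holds if the curvature on $B_p(1)$ is bounded and $vol\,B_p(1)$ is bounded below \cite{CGT}.

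(c) \emph{Cheeger--Gromov compactness} \cite[Ch.~11]{P}, \cite[\S3]{AKKLT}. Consider a sequence of complete pointed manifolds with boundary. Suppose that, within each fixed distance of the base points, they are covered by ball or half-ball charts of definite size, in which the metrics and their inverses are bounded in $C^{k,\beta}$. Then a subsequence converges in the pointed $C^k$ topology to a complete manifold with boundary. The identifying maps are obtained by patching the charts with a partition of unity.

(d) \emph{ALE spaces} \cite{BKN}, \cite{N}. Let $E$ be a complete, oriented, non-flat, Ricci-flat 4-manifold with Euclidean volume growth and $\int|Rm|^2<\infty$. Then $E$ has one end, asymptotic to $\mathbb R^4/\Gamma$, where $\Gamma\subset SO(4)$ is finite, non-trivial and acts freely on $S^3$. Its Euler characteristic and signature satisfy
\begin{equation}\label{HT}
|\tau(E)+\eta(S^3/\Gamma)|\le\tfrac23\big(\chi(E)-|\Gamma|^{-1}\big),
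\end{equation}
where $\eta$ is the eta invariant. Equality holds if $E$ is half conformally flat.
\smallskip

We also recall that an isometry $\Phi$ from $h$ to $h'$ satisfies, schematically,
\begin{equation}\label{chr}
\partial^2\Phi=\Gamma_h*\partial\Phi+(\Gamma_{h'}\circ\Phi)*\partial\Phi*\partial\Phi .
\end{equation}
So an isometry between $C^{k,\beta}$ metrics is $C^{k+1,\beta}$, with estimates, up to the boundary.

\medskip

The geodesic defining function $t$ is determined near $\Sigma$ by requiring that $\hat g=t^2g$ induce $\gamma$ and that $|dt|_{\hat g}=1$. The method of characteristics gives $\hat g\in C^{m-1,\alpha}$ on a closed collar. Put $s=-\log t$. On the collar $g=ds^2+e^{2s}\gamma_t$ with $\gamma_0=\gamma$. By the Appendix,
\begin{equation}\label{hess}
\nabla^2s=g-ds^2+\hat P,\qquad \Delta s=3+t^2\hat J,\qquad \hat P(\nabla s,\cdot)=0,\qquad \hat P|_\Sigma=P_\gamma .
\end{equation}

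Extend $s$ inward by $s=s_0-dist(\cdot,\{s=s_0\})$, for $s_0$ large, and put $t=e^{-s}$ on all of $M$. Then $s$ is 1-Lipschitz. From each point there is a unit speed ray to $\Sigma$ along which $s$ grows at unit rate; we call it an \emph{outgoing ray}.

Along an outgoing ray, $H=\Delta s$ obeys the Riccati inequality $\partial_sH\le3-H^2/3$. Hence $e^{2s}(H-3)$ is non-increasing. Its limit is $J_\gamma\ge0$, so $H\ge3$ off the cut locus. Since $-s$ is a distance function, it follows in the usual way that
\begin{equation}\label{lap}
\Delta s\ge3\quad\text{weakly on }M.
\end{equation}

Next we introduce the Fefferman--Graham compactification and compare it with $t$.

\begin{lemma}\label{FG}
There is a unique function $w$ on $M$ with $\Delta w=-3$ and $w+s\to0$ at $\Sigma$. Put $\rho=e^w$ and $\bar g=\rho^2g$. Then $\bar g$ is a $C^{2,\beta}$ metric on $\bar M$ which induces $\gamma$, the boundary is totally geodesic, and
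\begin{equation}\label{data}
\bar P=P_\gamma+J_\gamma\,d\rho^2,\qquad\bar J=2J_\gamma\qquad\text{on }\Sigma .
\end{equation}
Moreover, on all of $M$,
\begin{equation}\label{pinch}
t/4\le\rho\le t,\qquad t/4\le dist_{\bar g}(\cdot,\Sigma)\le t .
\end{equation}
\end{lemma}

\begin{proof}
Extend $J_\gamma$ to a $C^{2,\alpha}$ function on $\bar M$. Choose $w_0$ equal to $-s-\frac12J_\gamma t^2$ near $\Sigma$. By \eqref{hess}, $\Delta w_0+3$ lies in the weighted H\"older space $C^{0,\beta}_3$. The operator $\Delta:C^{2,\beta}_\delta\to C^{0,\beta}_\delta$ is invertible for $0<\delta<3$, and $C^{2,\beta}_{2+\beta}\subset C^{2,\beta}(\bar M)$; see \cite{GL}, \cite{Le}. So we can solve for $w=w_0+v$, with $v\in C^{2,\beta}(\bar M)$ vanishing to second order on $\Sigma$. Uniqueness is the maximum principle.

Near $\Sigma$ we have $\bar g=e^{2f}\hat g$ with $f=-\frac12J_\gamma t^2+v$. On $\Sigma$, $f=0$ and $df=0$. So $\Sigma$ remains totally geodesic and $\bar P=\hat P-\hat\nabla^2f$ there. This gives \eqref{data}.

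By \eqref{lap}, $w+s$ is subharmonic. Hence $w+s\le0$, that is, $\rho\le t$.

For the lower bound, let $r=dist(p,\cdot)$ and $F=2\log\cosh(r/2)$, so that $F\ge r-\log4$. Laplacian comparison gives $\Delta F\le2+\tanh^2(r/2)\le3$ weakly. So $w+F$ is superharmonic. Since $r\ge s-s(p)$,
\[
w(p)\ge\liminf_{x\to\Sigma}(w+F)\ge\liminf_{x\to\Sigma}(r-s)-\log4\ge-s(p)-\log4 .
\]

Finally, the outgoing ray from $p$ has $\bar g$-length at most $\int t\,ds=t(p)$, while $|dt|_{\bar g}\le t/\rho\le4$.
\end{proof}

Replacing $\gamma$ by $\lambda^{-2}\gamma$ replaces $t,\rho,\bar g$ by $t/\lambda,\rho/\lambda,\lambda^{-2}\bar g$. It does not change $g$.

\section{Compactness I: Interior Behavior.}

In this section we prove \eqref{main}, and then show that \eqref{top} leaves no room for Ricci-flat bubbles. The first step represents $\theta(p)$ by a subsolution of the Yamabe equation on $\Sigma$.

\begin{proposition}\label{sub}
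For each $p\in M$ there is a positive Lipschitz function $\phi$ on $\Sigma$ such that
\begin{equation}\label{phi}
-\Delta_\gamma\phi+\tfrac18R_\gamma\phi\le\tfrac34\phi^5\ \text{ weakly},\qquad
\int_\Sigma\phi^6=2\pi^2\theta(p),\qquad \max\phi^2\ge\frac2{t(p)} .
\end{equation}
\end{proposition}

\begin{proof}
In this proof constants may depend on $g$ and $p$. Let $r=dist(p,\cdot)$ and $u=r-s$. Work on a thin collar $\{s\ge s_0\}$ not containing $p$. By the triangle inequality, $u$ is bounded there.

Follow a minimizing geodesic from $p$ after its last entry into the collar, and put $z=ds/dr$. The entry occurs at a bounded value of $r$, with $z\ge0$. By \eqref{hess},
\[
\frac{dz}{dr}=\big(1+O(e^{-2r})\big)(1-z^2).
\]
So either $z\equiv1$, or $\log\frac{1+z}{1-z}\ge2r-C$. In both cases $1-z\le Ct^2$. Thus, almost everywhere,
\begin{equation}\label{eik}
|du|_g^2=2(1-z)=-2\partial_su\le Ct^2 .
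\end{equation}
It follows that $\phi=\sqrt2e^{-u/2}$ is Lipschitz for $\hat g$, so it extends to $\Sigma$, and that $e^{2s}\partial_s\phi$ is bounded.

On an outgoing ray from $p$ we have $u=-s(p)$. This gives the third claim. Since $B_p(R)=\{s+u<R\}$ and $dV_g=e^{3s}ds\,dv_{\gamma_t}$,
\[
vol\,B_p(R)\sim\tfrac13e^{3R}\int_\Sigma e^{-3u}=\tfrac1{24}e^{3R}\int_\Sigma\phi^6 .
\]
The hyperbolic ball has volume asymptotic to $\frac{2\pi^2}{24}e^{3R}$. This gives the second claim.

For the first, the weak inequality $\Delta r\le3\coth r$ and \eqref{hess} give $\Delta u\le t^2(\frac32\phi^4-J_\gamma+o(1))$ as $t\to0$. By \eqref{eik}, $\Delta\phi=-\frac12\phi\Delta u+\partial_s\phi$. Therefore, weakly,
\[
e^s\,\mathrm{div}(e^{-s}\nabla\phi)\ge t^2\big(\tfrac18R_\gamma\phi-\tfrac34\phi^5-o(1)\big).
\]
Test this with $e^{-s}\zeta(s)\psi$, where $\psi\ge0$ is a smooth function on $\Sigma$ and $\zeta\ge0$ has compact support. We obtain
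\[
\iint\Big[\zeta'\psi\,e^{2s}\partial_s\phi+\zeta\Big(\langle d\phi,d\psi\rangle_{\gamma_t}+\big(\tfrac18R_\gamma\phi-\tfrac34\phi^5-o(1)\big)\psi\Big)\Big]dv_{\gamma_t}\,ds\le0 .
\]
Choose $\zeta$ supported in $[L,2L]$, with $\int\zeta=1$ and $\int|\zeta'|=O(1/L)$, and let $L\to\infty$. The first term tends to $0$. The tangential differentials of $\phi$ are bounded and converge weakly to $d(\phi|_\Sigma)$. The limit is the first claim.
\end{proof}

The main estimate expresses the fact that a subsolution cannot concentrate while its volume stays below that of the round sphere.

\begin{theorem}\label{volume}
For each $\varepsilon\in(0,1)$ there is a uniform $c>0$ such that $\theta(p)\ge\min\{1-\varepsilon,\,c\,t(p)^{-3}\}$ for all $p\in M$.
\end{theorem}

\begin{proof}
Suppose $\theta=\theta(p)\le1-\varepsilon$. For $1<q\le3$ put $f=\phi^q$, and test \eqref{phi} with $\phi^{2q-1}$. Since $R_\gamma\ge0$, H\"older's inequality gives
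\[
\frac{2q-1}{q^2}\|df\|_2^2\le\frac34\int\phi^4f^2\le\frac34\|\phi\|_6^4\|f\|_6^2=\theta^{2/3}S\|f\|_6^2 .
\]
Choose $q>1$ and $\delta>0$, depending only on $\varepsilon$, with $(1+\delta)\frac{q^2}{2q-1}(1-\varepsilon)^{2/3}<1$. Then (a) gives $\|f\|_6\le C\|f\|_2$. Hence
\[
\|\phi\|_{6q}\le C\|\phi\|_{2q}\le C\|\phi\|_6\le C .
\]
So $-\Delta_\gamma\phi\le V\phi$, where $V=\frac34\phi^4$ is uniformly bounded in $L^{3q/2}$. As $3q/2>3/2$, Moser's estimate for subsolutions gives $\max\phi\le C\|\phi\|_6$. By \eqref{phi} this says $t(p)^{-3}\le C\theta$.
\end{proof}

\begin{corollary}\label{hyp}
There is a uniform $t_0>0$ such that $g$ has uniformly bounded geometry on $\{t\le t_0\}$. If $g_i$ have boundary metrics in $\mathcal K$ and $t_i(p_i)\to0$, then $(M,g_i,p_i)$ converges smoothly to $\mathbb H^4$.
\end{corollary}

\begin{proof}
By Theorem \ref{volume}, $\theta\to1$ uniformly as $t\to0$. By Bishop--Gromov, every ball centered at $x$ has at least $\theta(x)$ times the hyperbolic volume. Since $\log t$ is 1-Lipschitz, (b) applies wherever $t$ is small. Hence every subsequence of $(M,g_i,p_i)$ subconverges smoothly to a complete Einstein manifold. Equality holds in Bishop's inequality on the limit, so it is $\mathbb H^4$.
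\end{proof}

We now turn to bubbles. Homology alone does not exclude them, since a tubular neighborhood of $\mathbb{RP}^2\subset B^4$ is bounded by a spherical space form.

\begin{proposition}\label{ale}
Assume \eqref{top}. Let $E$ be as in {\rm(d)}, and let $X$ be the compact manifold with boundary $Y=S^3/\Gamma$ obtained by truncating its end. Then $X$ does not embed in $M$.
\end{proposition}

\begin{proof}
Suppose it does. Take homology with coefficients in a field $\mathbb F$.

First, $H_1(X,Y)=0$. Otherwise, for some prime $p$, $E$ has a connected $p$-fold cover which is trivial over the end. This cover has $p$ ends, so it splits off a line. It is then flat, because Ricci-flat 3-manifolds are flat. By duality $b_3(X)=0$ as well.

By \eqref{top}, the map $H_2(\bar M)\to H_2(\bar M,\Sigma)$ is zero. The map $H_2(X)\to H_2(X,Y)\cong H_2(\bar M,\bar M\setminus\mathrm{int}X)$ factors through it, so it is zero too. Hence
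\[
0\to H_2(X,Y)\to H_1(Y)\to H_1(X)\to0
\]
is exact, and duality gives $b_1(Y)=b_1(X)+b_2(X)$.

Over $\mathbb Q$ this gives $b_1(X)=b_2(X)=0$, so $\chi(E)=1$ and $\tau(E)=0$. Then \eqref{HT} gives $|\eta(Y)|<2/3$. Over $\mathbb Z_p$, the equation $\chi=1$ gives $b_1(X)=b_2(X)$. So $H_1(Y,\mathbb Z_p)$ has even dimension for every $p$.

By the classification of spherical space forms \cite[\S6.2]{O}, $H_1(Y,\mathbb Z)$ is cyclic, except when $\Gamma$ is the product of a binary dihedral group of order $8j$ with $\mathbb Z_l$, $l$ odd. In that case it is $\mathbb Z_2^2\oplus\mathbb Z_l$. Hence $H_1(Y,\mathbb Z)$ is $0$ or $\mathbb Z_2^2$, and $\Gamma$ is binary icosahedral or binary dihedral. Up to conjugacy in $O(4)$, it is a subgroup of $SU(2)$ whose Dynkin diagram has $k\ge4$ vertices.

Kronheimer's hyperk\"ahler ALE space for this group \cite{K} has $\chi=k+1$ and $\tau=-k$, and gives equality in \eqref{HT}. Therefore
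\[
|\eta(Y)|\ge k-\tfrac23\big(k+1-|\Gamma|^{-1}\big)>\frac{k-2}3\ge\frac23,
\]
a contradiction.
\end{proof}

\section{Compactness II: Boundary Behavior.}

Corollary \ref{hyp} controls $g$ near infinity. In this section we convert it into control of $\bar g$ up to $\Sigma$. The topology of $M$ plays no role.

Let $B^+$ be the closed unit half-ball in $\{x^0\ge0\}\subset\mathbb R^4$, and let $\varepsilon_0>0$ be a small universal constant. A \emph{$\lambda$-chart} centered at $y\in\Sigma$ is a $C^{3,\beta}$ embedding $\Phi:B^+\to\bar M$ such that
\[
\Phi(0)=y,\qquad\Phi^{-1}(\Sigma)=\{x^0=0\},\qquad\|\lambda^{-2}\Phi^*\bar g-g_{Eucl}\|_{C^{2,\beta}}\le\varepsilon_0 .
\]
Restricting and dilating a $\lambda$-chart gives a $\lambda'$-chart for any $\lambda'<\lambda$. Let $\lambda(g)$ be the supremum of those $\lambda\le1$ for which every point of $\Sigma$ is the center of a $\lambda$-chart. It is positive by Lemma \ref{FG}.

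The first result is a Schauder bootstrap.

\begin{lemma}\label{reg}
Let $0<\lambda<\lambda(g)$, and replace $\gamma$ by $\lambda^{-2}\gamma$. The following hold, with uniform constants independent of $\lambda$.
\begin{enumerate}
\item[(i)] Each point of $\Sigma$ is the center of a $\bar g$-harmonic half-ball chart of radius $1/4$, in which $\bar g$ and $\bar g^{-1}$ are bounded in $C^{m,\beta}$ and $\rho$ is bounded in $C^{m+1,\beta}$.
\item[(ii)] In these charts $\bar g\in C^{m,\alpha}$ and $\rho\in C^{m+1,\alpha}$. The charts are $C^{m+1,\alpha}$ for the given smooth structure of $\bar M$.
\item[(iii)] On a collar $\{t\le c\}$, the function $\log(t/\rho)$ is bounded in $C^{3,\beta}$, and \eqref{hess} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
All operators in this proof are those of $\bar g$, and the indices $a,b$ run from $1$ to $3$.

Take a 1-chart. Cut off $\bar g-g_{Eucl}$ outside the half-ball of radius $3/4$, and regard the result as a metric on a fixed slab $[0,2]\times T^3$. Correct the coordinates by functions on the slab so as to make them harmonic. At the bottom impose $x^0=0$ and the Neumann condition on $x^a$. At the top let the corrections vanish. The corrections are $O(\varepsilon_0)$ in $C^{3,\beta}$. So we obtain harmonic coordinates on a half-ball of radius $1/2$, in which $\bar g$ is bounded in $C^{2,\beta}$ and smooth in the interior.

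Let $\nu$ be the unit normal of $\Sigma$. Since $\Sigma$ is totally geodesic, $\nabla^2x^a(\nu,Z)=0$ for $Z$ tangent to $\Sigma$, and $\nabla^2x^0(\nu,\nu)=\Delta x^0=0$. Hence the functions $\bar g^{ij}=\langle dx^i,dx^j\rangle$ satisfy
\begin{equation}\label{bc}
\bar g^{0a}=0,\qquad\partial_0\bar g^{00}=\partial_0\bar g^{ab}=0\qquad\text{on }\Sigma .
\end{equation}
In the interior, the Appendix and Bochner's formula give the triangular system
\begin{equation}\label{sys}
\Delta\bar J=2\bar J^2-2|\bar P|^2,\qquad
\Delta\bar P=\nabla^2\bar J+Rm*Rm,\qquad
\Delta(\bar g^{ij})=2Ric^{ij}+Q^{ij}(\bar g,\partial\bar g),
\end{equation}
where $Q$ is quadratic in $\partial\bar g$. The first two equations have the Dirichlet data \eqref{data}. The third has the decoupled conditions \eqref{bc}.

Suppose $\bar g$ is bounded in $C^{k,\beta}$, with $2\le k\le m-1$. By \eqref{chr}, the change from the coordinates $x^a$ to fixed (rescaled) coordinates on $\Sigma$ is bounded in $C^{k+1,\beta}$. So the data \eqref{data} are bounded in $C^{k-1,\beta}$. On a slightly smaller half-ball, Schauder estimates now bound successively
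\[
\bar J\ \text{in }C^{k-1,\beta},\qquad\bar P\ \text{in }C^{k-1,\beta},\qquad\bar g\ \text{in }C^{k+1,\beta}.
\]
When $k=2$, the first two steps use the $C^{1,\beta}$ theory for divergence form equations \cite[\S8.11]{GT}. Indeed $\nabla^2\bar J$ and the Christoffel terms in $\Delta\bar P$ are then sums of $C^{0,\beta}$ functions and first derivatives of such. That theory applies to solutions which are continuous up to $\Sigma$ and smooth inside, by uniqueness in the Dirichlet problem.

By induction, $\bar g$ is bounded in $C^{m,\beta}$, and $\bar P,\bar J$ in $C^{m-2,\beta}$. The function $\rho$ vanishes on $\Sigma$, is bounded by \eqref{pinch}, and by the Appendix satisfies
\begin{equation}\label{rho}
\Delta\rho=-3\rho\bar J,\qquad d(\rho\bar J)=2\bar P(\nabla\rho,\cdot).
\end{equation}
The first equation bounds $\rho$ in $C^{m,\beta}$. The second then bounds $\rho\bar J$ in $C^{m-1,\beta}$, and the first bounds $\rho$ in $C^{m+1,\beta}$. This proves (i).

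Repeating the induction with exponent $\alpha$ gives the first part of (ii). For the second, let $\Phi$ be a harmonic chart. Then $\Phi^*(\rho_0^2g)=e^{2f}\bar g$ with $f\in C^{2,\beta}$, and both $\rho_0^2g$ and $\bar g$ are $C^{m,\alpha}$ in their own coordinates. The conformal transformation law of the Schouten tensor expresses $\partial^2f$ through $\partial f$, $\partial\Phi$ and the 2-jets of the two metrics. With \eqref{chr}, this improves $(f,\Phi)\in C^{k,\alpha}\times C^{k+1,\alpha}$ to $C^{k+1,\alpha}\times C^{k+2,\alpha}$ whenever $1\le k\le m-1$. So $\Phi\in C^{m+1,\alpha}$.

For (iii), put $\omega=\log(t/\rho)$. By \eqref{A2}, the equation $|d\log t|_g=1$ reads
\[
2\langle d\rho,d\omega\rangle+\rho|d\omega|^2=\rho\bar J,\qquad\omega|_\Sigma=0 .
\]
This problem is non-characteristic, with coefficients bounded in $C^{3,\beta}$. So it has a solution bounded in $C^{3,\beta}$ on a uniform collar. There $\log(\rho e^\omega)$ is the signed distance from each of its level sets. Hence $\rho e^\omega$ agrees with the global function $t$.
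\end{proof}

The main result of this section is that no small scale occurs.

\begin{theorem}\label{boundary}
There is a uniform positive lower bound for $\lambda(g)$.
\end{theorem}

\begin{proof}
Suppose $\lambda_i=\lambda(g_i)\to0$. Choose $y_i\in\Sigma$ which is not the center of a $2\lambda_i$-chart. Replace $\gamma_i$ by $\lambda_i^{-2}\gamma_i$, and rescale $t_i,\rho_i,\bar g_i$ accordingly. Now every boundary point is the center of a $\frac12$-chart, but $y_i$ is not the center of a 2-chart.

Lemma \ref{reg} controls $\bar g_i$ and $\rho_i$ within a fixed $\bar g_i$-distance $c$ of $\Sigma$. At a point whose distance from $\Sigma$ lies between $c$ and any fixed $D$, the unscaled defining function is at most $4D\lambda_i$, by \eqref{pinch}. So $g_i$ has bounded geometry there for large $i$, by Corollary \ref{hyp}. Also $w_i$ is bounded near such a point by \eqref{pinch}, and then so are its derivatives, because $\Delta w_i=-3$.

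By (c), a subsequence of $(\bar M,\bar g_i,y_i)$ converges in $C^4$ to a complete manifold with boundary $(\bar N,\bar g,y)$. We may assume that $\rho_i\to\rho$ and $t_i\to t$, and \eqref{pinch} holds in the limit. So $g=\rho^{-2}\bar g$ is a complete metric on the interior $N$. It is a pointed limit of $(M,g_i)$ at points where the unscaled defining functions tend to $0$. By Corollary \ref{hyp},
\[
(N,g)=\mathbb H^4 .
\]

It remains to identify $\rho$. The boundary component through $y$ is a blow-up of the metrics $\gamma_i$, so it is flat $\mathbb R^3$. By Lemma \ref{reg}(iii), \eqref{hess} holds on a collar $\{t\le c\}$ of this component, with $P_\gamma=0$. So the shape operator $A$ of the level sets of $s$ satisfies $A=I+o(t^2)$. In constant curvature $-1$ it also satisfies $\partial_sA+A^2=I$, so that $e^{2s}(A-I)(A+I)^{-1}$ is constant along outgoing rays. Hence $A\equiv I$, and the collar is the slab $(0,c]\times\mathbb R^3$ with metric $t^{-2}(dt^2+g_{\mathbb R^3})$.

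An isometry between connected open subsets of $\mathbb H^4$ extends to all of $\mathbb H^4$. So $N$ has upper half-space coordinates $(x^0,x')$ with $x^0=t$ on this slab. Put
\[
h=\log(\rho/x^0).
\]
Since $\Delta\log\rho=\Delta\log x^0=-3$, the function $h$ is harmonic on $\mathbb H^4$. It extends continuously by $0$ to $\{x^0=0\}$, and $|h|\le\log4$ on the slab. Above the slab, $|h|\le\log4+2\log(x^0/c)$, because $\log t$ and $\log x^0$ are both 1-Lipschitz.

The function $|x'|^2+3(x^0)^2$ is also harmonic on $\mathbb H^4$. The maximum principle on large Euclidean half-balls gives $|h|\le\delta\,(|x'|^2+3(x^0)^2)$ for every $\delta>0$. Hence $h=0$.

Thus $\rho=x^0$, and $(\bar N,\bar g)$ is a Euclidean half-space. By the $C^4$ convergence, $y_i$ is the center of a 2-chart for large $i$. This is a contradiction.
\end{proof}

\section{Properness of the Boundary Map.}

We now assemble the proof of Theorem A. Let $g_i\in E_{AH}$ have conformal infinities $[\gamma_i]\in\mathcal C^o$ converging to $[\gamma]\in\mathcal C^o$. Since $\mathcal C$ is metrizable and $\mathcal E_{AH}$ is second countable, it suffices to find a subsequence converging in $\mathcal E_{AH}$.

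Choose representatives with $\gamma_i\to\gamma$ in $C^{m,\beta}$. Multiply each by the fourth power of the normalized positive first eigenfunction of its conformal Laplacian. The first eigenvalue is simple and non-negative. So the new representatives are $C^{m,\alpha}$, still converge in $C^{m,\beta}$, and have non-negative scalar curvature. We take $\mathcal K=\{\gamma_i\}\cup\{\gamma\}$.

The metric $\gamma$ is not flat. For if it were, any conformal metric $u^4\gamma$ of non-negative scalar curvature would have $\Delta_\gamma u\le0$. Then $u$ would be constant, contrary to $[\gamma]\in\mathcal C^o$.

\begin{lemma}\label{width}
The functions $t_i$ are bounded on $M$, independently of $i$.
\end{lemma}

\begin{proof}
Suppose $t_i(p_i)\to\infty$ along a subsequence. By Theorem \ref{boundary} and Lemma \ref{reg}, the collars $\{t_i<c\}$ subconverge, together with $t_i$, to a connected Einstein collar. Its boundary metric is isometric to $\gamma$, and \eqref{hess} and \eqref{lap} hold on it.

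Put $r_i=dist(p_i,\cdot)$ and $b_i=r_i-s_i+s_i(p_i)$. The function $b_i$ is non-negative and 2-Lipschitz. It vanishes along an outgoing ray from $p_i$, which crosses the collar. Also $\Delta b_i\le3\coth r_i-\Delta s_i$ weakly, and $r_i\to\infty$ uniformly on the collar. So a subsequence converges to a function $b\ge0$ which has a zero and satisfies
\[
\Delta b\le3-\Delta s\le0 .
\]
By the strong maximum principle $b\equiv0$, and so $\Delta s\equiv3$.

Bochner's formula now gives $|\nabla^2s|^2=3$. Hence $\nabla^2s=g-ds^2$, and $P_\gamma=0$ by \eqref{hess}. In dimension 3 this means that $\gamma$ is flat, a contradiction.
\end{proof}

\begin{lemma}\label{interior}
The metrics $g_i$ have bounded geometry on all of $M$, independently of $i$.
\end{lemma}

\begin{proof}
By Lemma \ref{width} and Theorem \ref{volume}, there is $\theta_0>0$ such that $\theta\ge\theta_0$ everywhere, for all $i$. So all balls satisfy $vol\,B_x(r)\ge c\,r^4$. By (b), it suffices to bound the curvature.

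Let $\Omega_i=\{\rho_i\ge c_1\}$, where $c_1<t_0/8$ is small and fixed. By Theorem \ref{boundary}, Lemma \ref{reg} and \eqref{A2}, $\rho_i$ has no critical points in $\{\rho_i\le c_1\}$. So $\Omega_i$ is diffeomorphic to $\bar M$. The same results bound the area and second fundamental form of $\partial\Omega_i$, and the curvature of $g_i$ along it. For an Einstein metric, the Chern--Gauss--Bonnet integrand is a positive multiple of $|Rm|^2$. Hence $\int_{\Omega_i}|Rm|^2\le C$.

Suppose $K_i=\sup|Rm_{g_i}|\to\infty$ along a subsequence. By Corollary \ref{hyp}, the supremum is attained at a point $p_i$ with $t_i(p_i)>t_0$. By \eqref{pinch}, $B_{p_i}(\log2)\subset\Omega_i$. A subsequence of $(M,K_ig_i,p_i)$ then converges smoothly to a complete, non-flat, Ricci-flat manifold with Euclidean volume growth and $\int|Rm|^2<\infty$. Its compact domains embed in $M$. This contradicts Proposition \ref{ale}.
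\end{proof}

\begin{proof}[Proof of Theorem A]
Near $\Sigma$, the pairs $(\bar g_i,\rho_i)$ are controlled in charts of definite size by Theorem \ref{boundary} and Lemma \ref{reg}. Away from $\Sigma$, they are controlled to all orders by Lemmas \ref{width} and \ref{interior}, the bounds \eqref{pinch} and the equation $\Delta w_i=-3$. The diameter of $\bar g_i$ is bounded, by \eqref{pinch} and Lemma \ref{width}. So by (c) a subsequence converges to a compact limit $(\bar N,\bar g,\rho)$, via diffeomorphisms $F_i:\bar N\to\bar M$. The metric $\rho^{-2}\bar g$ is Einstein. It remains to check the regularity and to fix the boundary.

The limit satisfies \eqref{data} and \eqref{bc}--\eqref{rho} in the limit charts, with boundary metric isometric to $\gamma\in C^{m,\alpha}$. So, as in Lemma \ref{reg}(ii), $\bar g\in C^{m,\alpha}$ and $\rho\in C^{m+1,\alpha}$.

No H\"older exponent is lost in the convergence. In each boundary chart, the data \eqref{data} converge in $C^{m-2,\beta}$, because $\gamma_i\to\gamma$ in $C^{m,\beta}$ and the coordinate changes on $\Sigma$ subconverge in $C^m$. (Composition is continuous in these norms, since the limits have exponent $\alpha>\beta$.) The lower order terms in \eqref{sys} are bounded with a derivative to spare, so they converge by Arzel\`a--Ascoli. Now apply the Schauder estimates to differences. They show in turn that $\bar J_i$ and $\bar P_i$ converge in $C^{m-2,\beta}$, that $\bar g_i$ converges in $C^{m,\beta}$, and, by \eqref{rho}, that $\rho_i$ converges in $C^{m+1,\beta}$.

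By \eqref{chr}, the transition maps converge in $C^{m+1,\beta}$. Since $F_i$ is obtained by patching the charts, it is $C^{m+1,\alpha}$ by Lemma \ref{reg}(ii), and
\begin{equation}\label{conv}
F_i^*\bar g_i\to\bar g\ \text{ in }C^{m,\beta},\qquad F_i^*\rho_i\to\rho\ \text{ in }C^{m+1,\beta}.
\end{equation}

Let $f_i=F_i|_{\partial\bar N}$. By \eqref{chr} and \eqref{conv}, a subsequence of $f_i$ converges in $C^{m+1,\beta}$ to a $C^{m+1,\alpha}$ isometry $f:\partial\bar N\to(\Sigma,\gamma)$. Using a collar and a cutoff, extend $f_i^{-1}\circ f$ to $C^{m+1,\alpha}$ diffeomorphisms of $\bar N$ which tend to the identity in $C^{m+1,\beta}$. After composing $F_i$ with these, \eqref{conv} still holds and every $F_i$ restricts to $f$.

Identify $\bar N$ with $\bar M$ by one fixed $F_j$. Then $F_i\in\mathcal D_1$. By \eqref{conv}, the quotients $\rho_0/F_i^*\rho_i$ converge in $C^{m,\beta}$ to the positive $C^{m,\alpha}$ function $\rho_0/\rho$. Hence
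\[
\rho_0^2F_i^*g_i=(\rho_0/F_i^*\rho_i)^2F_i^*\bar g_i\ \longrightarrow\ (\rho_0/\rho)^2\bar g\qquad\text{in }C^{m,\beta}(\bar M).
\]
Thus $[g_i]$ converges in $\mathcal E_{AH}$ to $[\rho^{-2}\bar g]$, whose conformal infinity is $[\gamma]$.

If $m=\infty$, construct the charts and the maps $F_i$ using $m=4$. The estimates above then hold in these same charts to every finite order.
\end{proof}

\begin{remark}\label{analytic}
Real-analytic data are also admitted in \cite{A}, without an explicit choice of topology. With the $C^\infty$ topology, that case follows from the case $m=\infty$. One applies analytic boundary regularity \cite{A3} to the limit, and approximates the maps $F_i$ by analytic diffeomorphisms fixing $\Sigma$. We make no claim for finer topologies.
\end{remark}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

Here we derive the curvature identities used above. In dimension 4, $Ric=2P+Jg$, so the Einstein equation reads $P_g=-\frac12g$. For any compactification $\bar g=\rho^2g$, the conformal transformation law of $P$ gives
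\begin{equation}\label{A1}
\bar\nabla^2\rho=-\rho\bar P-\frac{1-|d\rho|^2_{\bar g}}{2\rho}\,\bar g .
\end{equation}

For $\rho=t$ this is $\hat\nabla^2t=-t\hat P$. So $\hat P(\hat\nabla t,\cdot)=0$, and $\Sigma$ is totally geodesic for $\hat g$. Rewriting the Hessian in terms of $g$ gives the first two formulas in \eqref{hess}. At $\Sigma$, the Riccati equation for $\hat\nabla^2t$ shows that the curvature in the normal direction, $\hat R(\cdot,\nu,\nu,\cdot)$, equals $\hat P$. The Gauss equation then gives $Ric_\gamma=\hat P+\hat J\gamma$, that is, $\hat P=P_\gamma$.

For the function $\rho$ of Lemma \ref{FG}, the equation $\Delta_g\log\rho=-3$ reads $\rho\bar\Delta\rho=-3(1-|d\rho|^2)$. Comparing with the trace of \eqref{A1}, we find
\begin{equation}\label{A2}
1-|d\rho|^2=\rho^2\bar J,\qquad\bar\nabla^2\rho=-\rho\big(\bar P+\tfrac12\bar J\bar g\big).
\end{equation}
The trace of the second identity and the differential of the first give \eqref{rho}. Take the divergence of the second equation in \eqref{rho}, and use $\mathrm{div}\bar P=d\bar J$. This gives $\bar\Delta\bar J=2\bar J^2-2|\bar P|^2$.

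Finally, a conformally Einstein 4-manifold is Bach flat:
\[
\bar\nabla^k(\bar\nabla_k\bar P_{ij}-\bar\nabla_i\bar P_{kj})+\bar P^{kl}\bar W_{ikjl}=0 .
\]
Commuting derivatives gives the second equation in \eqref{sys}.

\end{document}
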